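\documentclass[11pt,oneside]{amsart}

\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FIM}{\mathrm{FIM}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Residual finite-dimensionality of wreath products and of crossed products by shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 20E22; Secondary 46L55, 22D10, 37A15, 37B10}

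\begin{abstract}
We determine which wreath products have residually finite-dimensional full group C*-algebras. For countable groups $H \neq \{e\}$ and $G$ with $G$ infinite, $C^*(H \wr G)$ is residually finite-dimensional exactly when $H$ is abelian and $G$ has Kechris's property MD. Property FD of Lubotzky and Shalom holds exactly when, in addition, $H$ is residually finite. In particular, lamplighter groups over free groups have property FD. We also show that the full crossed product of a subshift of finite type over a free group is residually finite-dimensional if and only if it is stably finite, if and only if periodic points are dense. Among the consequences is that the full C*-algebras of countable free inverse monoids are residually finite-dimensional.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

\section{Introduction}

A C*-algebra is residually finite-dimensional (RFD) if its finite-dimensional representations separate points. For the full C*-algebra of a discrete group, this means that the finite-dimensional unitary representations of the group approximate all the others. If representations with finite image suffice, the group is said to have property FD \cite{LS}. For amenable groups, these two properties reduce to maximal almost periodicity and residual finiteness. For other groups they are much more delicate. Free groups have both \cite{Choi,LS}, whereas the residually finite group $\SL_3(\Z)$ has neither \cite{Bek99}. A recent account of the known examples, and of applications to stability, is given by Fournier-Facio and Willett \cite{FW}.

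In this paper we solve the problem of characterizing these two properties for wreath products $H \wr G = H^{(G)} \rtimes G$, where $H$ is non-trivial and $G$ is infinite. Gruenberg \cite{Gru} proved that $H \wr G$ is residually finite if and only if $H$ is abelian and both groups are residually finite. Shulman and Skalski \cite{SS}, and also Bekka \cite{Bek24}, proved that it is maximally almost periodic if and only if $H$ is abelian and $G$ is residually finite. This takes care of amenable $G$. For non-amenable $G$, to our knowledge, $C^*(H \wr G)$ was not known to be RFD in a single case, including that of the lamplighter group $\Z/2 \wr F_2$. The permanence results of \cite{EL,LS,SS,FW} deal with free products, certain amalgams, and extensions with amenable quotient. In a wreath product with abelian lamps, it is the kernel which is amenable.

The answer turns out to be ergodic-theoretic. A group has property MD of Kechris \cite{Kec} if all its probability measure preserving actions can be approximated by actions on finite sets (Definition~\ref{def:MD}).

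\begin{theorem*}[see Theorem~\ref{thm:wreath}]
Let $G$ be a countably infinite group and $H$ a non-trivial countable group. Then $C^*(H \wr G)$ is RFD if and only if $H$ is abelian and $G$ has property MD. The group $H \wr G$ has property FD if and only if $H$ is abelian and residually finite and $G$ has property MD.
\end{theorem*}

Property MD is known for free groups \cite{Bow03,Kec}, surface groups \cite{BT}, limit groups \cite{GST} and finitely generated virtually free-by-cyclic groups \cite{FW}, and it passes to free products \cite{TD}. So $\Z/2 \wr G$ and $\Z \wr G$ have property FD for all these $G$. Read in the other direction, the theorem describes MD in terms of unitary representations. Kechris showed that MD implies FD, and the converse is recorded as an open question in \cite{BT,GST}. We find that MD for $G$ is equivalent to FD for $\Z/2 \wr G$.

For abelian $H$, the algebra $C^*(H \wr G)$ is the full crossed product of a Bernoulli shift. Tomiyama \cite{Tom} characterized the RFD property of $C(X) \rtimes G$ by density of periodic points when $G$ is virtually abelian. Shulman and Skalski \cite{SS} extended this to amenable actions of maximally almost periodic groups. Amenability makes the conditional expectation onto $C(X)$ faithful, and this tool is no longer available in our setting. Here is what we prove about crossed products:
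\begin{itemize}
\item For an arbitrary action on a compact metrizable space, the full crossed product is faithfully represented on $L^2$-spaces of $\sigma$-finite measure preserving actions (Theorem~\ref{thm:models}).
\item For $G$ infinite and $K$ compact metrizable with at least two points, $C(K^G) \rtimes G$ is RFD if and only if $G$ has property MD (Theorem~\ref{thm:Bernoulli}).
\item Exel's partial group C*-algebra of a group with property MD is RFD, and so is the full C*-algebra of a countable free inverse monoid (Corollary~\ref{cor:inverse}).
\item For a subshift of finite type $X$ over a finitely generated free group $F$, $C(X) \rtimes F$ is RFD if and only if it is stably finite, if and only if periodic points are dense in $X$ (Theorem~\ref{thm:SFT}). This fails for general subshifts (Example~\ref{ex:notSFT}).
\end{itemize}

The difficulty is that property MD only concerns invariant probability measures, while a state on a crossed product involves a quasi-invariant measure and a unitary cocycle. We bridge the gap with three classical constructions. The Gaussian construction, used by Kechris \cite{Kec} to derive FD from MD, is applied fibrewise to absorb the cocycle. Maharam's extension \cite{Mah} makes the measure invariant, at the price of making it infinite. A Poisson process of small intensity then turns it back into a probability measure, up to a scalar factor which is harmless for vector states. For the converse, we make almost invariant measures invariant by Broder's min-wise sampling \cite{Bro}, and we reduce to two-letter alphabets by results of Bowen \cite{Bow16} and Seward \cite{Sew}. The case of subshifts of finite type builds on Bowen's construction of periodic points \cite{Bow03}.

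\begin{remark*}
All crossed products in this paper are full ones. For reduced crossed products by free groups, the appropriate finiteness condition is the MF property. It has been related to approximate periodicity and to stable finiteness by Kerr and Nowak \cite{KN} and by Rainone \cite{Rai}.
\end{remark*}

\section{Crossed products and periodic approximation}

\subsection{Preliminaries}

Groups are countable and discrete, with identity $e$. A $G$-space is a non-empty compact metrizable space $X$ with an action of $G$ by homeomorphisms. A point is periodic if its orbit is finite. We put $(g \cdot f)(x) = f(g^{-1}x)$ for $f \in C(X)$, and we write $u_g$ for the canonical unitaries in $C(X) \rtimes G$, so that $u_g f u_g^* = g \cdot f$. Inner products are linear in the first variable.

A family of representations of a C*-algebra is called faithful if the kernels intersect trivially. This is certainly the case if the vector states of the family are weak*-dense in the state space. Conversely, in an RFD algebra the vector states of finite-dimensional representations are weak*-dense \cite[Theorem~2.4]{EL}. A group $\Gamma$ has property FD if its unitary representations with finite image form a faithful family for $C^*(\Gamma)$.

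\begin{definition}
A \emph{model} of a $G$-space $X$ is a triple $(\Omega,m,p)$, where $\Omega$ is a standard Borel space with a Borel action of $G$, $m$ is an invariant $\sigma$-finite measure on $\Omega$, and $p \colon \Omega \to X$ is an equivariant Borel map. It gives rise to a representation $\pi_\Omega$ of $C(X) \rtimes G$ on $L^2(\Omega,m)$, namely
\[
 (\pi_\Omega(f u_g)\eta)(\omega) = f(p(\omega)) \, \eta(g^{-1}\omega).
\]
A \emph{finite model} $(Y,p)$ is a model in which $Y$ is a finite set with the counting measure.
\end{definition}

For a set $K$, the group $G$ acts on $K^G$ by $(gx)_h = x_{g^{-1}h}$. Given a $G$-set $\Omega$, a map $c \colon \Omega \to K$ and a subset $W \subseteq G$, we define
\[
 c^W \colon \Omega \to K^W, \qquad c^W(\omega) = (c(h^{-1}\omega))_{h \in W}.
\]
The equivariant maps $\Omega \to K^G$ are exactly those of the form $c^G$.

\subsection{Property MD}

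For a compact metrizable space $K$, let $\cP(K)$ be the weak*-closure of the set of finitely supported invariant probability measures on $K^G$. It is a compact convex set.

\begin{definition}
\label{def:MD}
$G$ has \emph{property MD} if, for every finite set $\Sigma$, every invariant probability measure on $\Sigma^G$ belongs to $\cP(\Sigma)$.
\end{definition}

This is the form in which the property appears in \cite{Bow03}. In \cite{Kec}, one asks that $G$ be residually finite and that the actions which factor through finite quotients be weakly dense among the actions of $G$ on a standard non-atomic probability space (see also \cite[\S~2]{BT}). The two formulations agree. Indeed, weak approximation of an action, up to conjugacy, amounts to approximation of the laws of the maps $c^G$, where $c$ takes finitely many values. The laws coming from actions of finite quotients are precisely the finitely supported invariant ones. Finally, Definition~\ref{def:MD} applied to the uniform Bernoulli measure on $\{0,1\}^G$ shows that every $g \neq e$ moves a periodic point, so that $G$ is residually finite.

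We will need to know that a single alphabet suffices. Recall that the Rokhlin entropy of an ergodic probability measure preserving action is the infimum of the Shannon entropies of its countable generating partitions. For a general action, it equals the average of this quantity over the ergodic components \cite{AS}.

\begin{theorem}
\label{thm:BS}
Let $G$ be countably infinite and let $(Z,\nu)$ be a standard non-atomic probability space.
\begin{enumerate}
\item[(i)] \emph{(Bowen \cite{Bow16})} The actions of zero Rokhlin entropy are residual, hence dense, in the space of measure preserving actions of $G$ on $(Z,\nu)$ with the weak topology.
\item[(ii)] \emph{(Seward \cite{Sew})} An ergodic action of $G$ on $(Z,\nu)$ of Rokhlin entropy less than $\log 2$ has a generating partition into two sets.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:binary}
Let $G$ be infinite. If every invariant probability measure on $\{0,1\}^G$ belongs to $\cP(\{0,1\})$, then $G$ has property MD.
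\end{lemma}

\begin{proof}
Call a probability measure preserving action on $(Z,\nu)$ good if $c^G_*\nu \in \cP(\Sigma)$ for every finite set $\Sigma$ and every measurable $c \colon Z \to \Sigma$.

The shift on $(\{0,1\}^G,\nu)$ is good for every invariant $\nu$. Indeed, if $c$ is continuous, then so is $c^G$, and we push forward finitely supported invariant approximations of $\nu$. A general $c$ is a limit in measure of continuous maps $c_n$, and then $(c_n^G)_*\nu \to c^G_*\nu$.

By Theorem~\ref{thm:BS}~(ii), a non-atomic ergodic action of zero Rokhlin entropy is isomorphic to such a shift, so it is good. An atomic ergodic action lives on a finite orbit and is good as well. Since $\cP(\Sigma)$ is compact and convex, integration over the ergodic components shows that every action of zero Rokhlin entropy is good. For fixed $c$, the measure $c^G_*\nu$ depends continuously on the action. Hence Theorem~\ref{thm:BS}~(i) implies that all actions on standard non-atomic probability spaces are good. Given an invariant probability measure on $\Sigma^G$, apply this to its product with the trivial action on $[0,1]$ and to $c(x,t) = x_e$.
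\end{proof}

\section{From states to invariant measures}

In this section, $G$ is any countable group and $X$ is any $G$-space. We show that models detect the norm of the full crossed product, even if $X$ carries no invariant probability measure.

\begin{theorem}
\label{thm:models}
Every state on $C(X) \rtimes G$ is a weak*-limit of states $\langle \pi_\Omega(\cdot)\eta,\eta\rangle$, where $(\Omega,m,p)$ is a model of $X$ and $\eta \in L^2(\Omega,m)$ is a unit vector taking only finitely many values.
\end{theorem}

Note that the set $\{\eta \neq 0\}$ then has finite measure. The first step is to describe a state by a field of positive semidefinite kernels.

\begin{lemma}
\label{lem:kernel}
Let $\varphi$ be a state on $C(X) \rtimes G$. There are a probability measure $\mu$ on $X$, an invariant conull Borel set $X_0 \subseteq X$, a Borel map $r \colon G \times X_0 \to (0,\infty)$, and $\mu$-integrable Borel functions $x \mapsto R_x(g,h)$ for $g,h \in G$, such that the following hold for all $x \in X_0$ and $g,h,k \in G$:
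\begin{enumerate}
\item[(i)] $r(gh,x) = r(g,hx)\,r(h,x)$, and $\mu(kB) = \int_B r(k,\cdot) \, d\mu$ for all Borel sets $B \subseteq X_0$;
\item[(ii)] $R_x$ is a positive semidefinite kernel on $G$;
\item[(iii)] $r(k,x) \, R_{kx}(kg,kh) = R_x(g,h)$;
\item[(iv)] $\varphi(f u_g) = \int f(y) R_y(e,g) \, d\mu(y)$ for all $f \in C(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the GNS representation of $\varphi$, with cyclic vector $\xi$, and let $P$ be the spectral measure of $\pi|_{C(X)}$. Put $\xi_g = \pi(u_g)\xi$, and define complex measures on $X$ by $\mu_{g,h}(B) = \langle P(B)\xi_h,\xi_g\rangle$. From $\pi(u_k)P(B)\pi(u_k)^* = P(kB)$ we get
\begin{equation}
\label{e:covariance}
 \mu_{kg,kh}(kB) = \mu_{g,h}(B).
\end{equation}
Let $\mu = \sum_g \alpha_g \mu_{g,g}$, where $\alpha_g > 0$ and $\sum_g \alpha_g = 1$. Then $\mu(B) = 0$ if and only if $P(B)\xi_g = 0$ for all $g$. Hence $\mu$ is quasi-invariant, and every $\mu_{g,h}$ is absolutely continuous with respect to $\mu$. Let $r(k,\cdot)$ be the density of $B \mapsto \mu(kB)$ and let $x \mapsto R_x(g,h)$ be the density of $\mu_{g,h}$. Then (iv) holds, and (i) holds almost everywhere.

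For finitely supported $a \colon G \to \Q + i\Q$, we have $\sum_{g,h} \overline{a_g} a_h \mu_{g,h}(B) = \| P(B) \sum_h a_h \xi_h \|^2 \geq 0$. As there are only countably many such $a$, (ii) holds almost everywhere. The left-hand side of \eqref{e:covariance} equals $\int_B R_{kx}(kg,kh) \, r(k,x) \, d\mu(x)$, so (iii) holds almost everywhere. We obtain $X_0$ by removing all translates of the countably many exceptional null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Let $\varphi$ be a state, and take $\mu$, $X_0$, $r$ and $R$ from Lemma~\ref{lem:kernel}. For a positive semidefinite kernel $Q$ on $G$, let $\gamma_Q$ be the unique centred, circularly symmetric Gaussian measure on $\C^G$ with $\int \overline{z_g} z_h \, d\gamma_Q(z) = Q(g,h)$. The map $Q \mapsto \gamma_Q$ is continuous from pointwise to weak convergence, hence Borel. Define
\[
 \Omega = X_0 \times (0,\infty) \times \C^G, \qquad dm(x,t,z) = d\gamma_{R_x/t}(z) \, dt \, d\mu(x), \qquad p(x,t,z) = x,
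\]
and let $G$ act by
\[
 k(x,t,z) = \big(kx, \, t/r(k,x), \, kz\big).
\]
By Lemma~\ref{lem:kernel}~(i), this is an action, and on the first two coordinates it preserves $dt\,d\mu(x)$. If $z$ has law $\gamma_{R_x/t}$, then the covariance of $kz$ at $(kg,kh)$ is
\[
 \frac{R_x(g,h)}{t} = \frac{R_{kx}(kg,kh)}{t/r(k,x)}
\]
by Lemma~\ref{lem:kernel}~(iii). So $k$ carries the Gaussian measure over $(x,t)$ to the one over $(kx,t/r(k,x))$. Therefore $m$ is invariant. It is $\sigma$-finite because $m(\{t \leq n\}) = n$. Thus $(\Omega,m,p)$ is a model.

For $L > 0$, put $\eta_L(x,t,z) = L^{-1/2} \, 1_{[0,L]}(\log t) \, z_e$. Then
\[
 \|\eta_L\|^2 = \frac{1}{L} \int_{X_0} R_x(e,e) \int_1^{\exp L} \frac{dt}{t} \, d\mu(x) = 1.
\]
Since $(g^{-1}z)_e = z_g$, integrating first over $z$ and then over $t$ gives
\begin{align*}
 \langle \pi_\Omega(f u_g)\eta_L,\eta_L\rangle
 &= \frac{1}{L} \int_{X_0} f(x) R_x(e,g) \int_0^\infty 1_{[0,L]}(\log t) \, 1_{[0,L]}\big(\log t - \log r(g^{-1},x)\big) \, \frac{dt}{t} \, d\mu(x) \\
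 &= \int_{X_0} f(x) R_x(e,g) \max\Big(0, \, 1 - \frac{|\log r(g^{-1},x)|}{L}\Big) \, d\mu(x).
\end{align*}
By dominated convergence and Lemma~\ref{lem:kernel}~(iv), this tends to $\varphi(f u_g)$ as $L \to \infty$. The elements $f u_g$ span a dense subspace, so the vector states of the $\eta_L$ converge to $\varphi$. It remains to approximate $\eta_L$ in $L^2$ by simple functions of norm one.
\end{proof}

\section{Bernoulli shifts}

Let $G$ be a countably infinite group, $K$ a compact metrizable space with at least two points, and $K_0$ a dense subset of $K$. The result to be proved here is the following.

\begin{theorem}
\label{thm:Bernoulli}
These conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ has property MD.
\item[(ii)] The representations $\pi_Y$ attached to the finite models $(Y,q^G)$ of $K^G$ with $q \colon Y \to K_0$ form a faithful family for $C(K^G) \rtimes G$.
\item[(iii)] $C(K^G) \rtimes G$ is RFD.
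\end{enumerate}
\end{theorem}

\subsection{Approximating infinite measures}

We first show that property MD extends, up to scaling, to actions with an infinite invariant measure. Let $\Sigma$ be a finite set with a distinguished symbol, called the blank. A pattern $w \in \Sigma^W$ is blank if all its entries are.

\begin{proposition}
\label{prop:Poisson}
Assume that $G$ has property MD. Let $G$ act on a standard Borel space $\Omega$ preserving a $\sigma$-finite measure $m$, and let $c \colon \Omega \to \Sigma$ be a Borel map which is blank outside a set of finite measure. Let $W \subseteq G$ be finite and $\varepsilon > 0$. Then there are a finite $G$-set $Y$, a map $d \colon Y \to \Sigma$ and a number $\kappa > 0$ such that
\[
 \big| \, m(\{c^W = w\}) - \kappa \, \#\{d^W = w\} \, \big| < \varepsilon \qquad \text{for all non-blank } w \in \Sigma^W.
\]
\end{proposition}

\begin{proof}
Let $D$ be the set where $c$ is not blank. Then $WD = \bigcup_{h \in W} hD$ is the set where $c^W$ is not blank. Put $M = m(WD) < \infty$, and choose $\lambda > 0$ with $\lambda M^2 < \varepsilon/2$.

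Let $\Pi$ be a Poisson point process on $\Omega$ with intensity $\lambda m$, where points are counted with multiplicity (see \cite[Chapter~3]{LP}). Define a random element $x \in \Sigma^G$ as follows: if $\Pi$ has exactly one point $\omega$ in $hD$, put $x_h = c(h^{-1}\omega)$, and otherwise let $x_h$ be blank. Replacing $\Pi$ by $g\Pi$ replaces $x$ by $gx$. As $m$ is invariant, $g\Pi$ has the same distribution as $\Pi$. So the law $\nu$ of $x$ is an invariant probability measure on $\Sigma^G$.

If $\Pi$ has no point in $WD$, then $x|_W$ is blank. If it has exactly one point $\omega$ in $WD$, then $x|_W = c^W(\omega)$. The probability of two or more points is at most $(\lambda M)^2/2$. Hence, for non-blank $w$,
\[
 \nu(\{x|_W = w\}) = \lambda \exp(-\lambda M) \, m(\{c^W = w\}) + \theta_w, \qquad 0 \leq \theta_w \leq (\lambda M)^2/2.
\]
As $m(\{c^W = w\}) \leq M$ and $0 \leq 1 - \exp(-\lambda M) \leq \lambda M$, it follows that
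\begin{equation}
\label{e:Poisson}
 \big| \lambda^{-1} \nu(\{x|_W = w\}) - m(\{c^W = w\}) \big| \leq \lambda M^2 < \varepsilon/2.
\end{equation}
By property MD, there is a finitely supported invariant probability measure $\nu'$ which differs from $\nu$ by less than $\lambda\varepsilon/2$ on each set $\{x|_W = w\}$. We may assume that its weights are rational. Taking suitable numbers of copies of its orbits, we write $\nu'$ as the image under $d^G$ of the uniform measure on a finite $G$-set $Y$, for some $d \colon Y \to \Sigma$. By \eqref{e:Poisson}, the claim holds with $\kappa = (\lambda \, \# Y)^{-1}$.
\end{proof}

\subsection{Almost invariant periodic measures}

For the converse we use two lemmas. We write $\|\cdot\|_1$ for the total variation norm of a measure.

\begin{lemma}
\label{lem:almost}
Let $X$ be a $G$-space such that $C(X) \rtimes G$ is RFD, and let $\nu$ be an invariant probability measure on $X$. Then $\nu$ is the weak*-limit of probability measures $\nu_n$, each supported in a finite invariant set, such that $\|g_*\nu_n - \nu_n\|_1 \to 0$ for every $g \in G$.
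\end{lemma}

\begin{proof}
The constant function $1 \in L^2(X,\nu)$ defines a state $\varphi$ with $\varphi(f u_g) = \int f \, d\nu$. Write $\varphi$ as the limit of vector states $\langle \pi_n(\cdot)\xi_n,\xi_n\rangle$ of finite-dimensional unital representations $\pi_n$, and let $\nu_n$ be their restrictions to $C(X)$. Then $\nu_n \to \nu$, and $\nu_n$ is supported in the spectrum of $\pi_n|_{C(X)}$, which is a finite invariant set. The measure $g_*\nu_n$ comes from the vector $\pi_n(u_g)\xi_n$ in the same way. So $\|g_*\nu_n - \nu_n\|_1 \leq 2\|\pi_n(u_g)\xi_n - \xi_n\|$, and this tends to $0$ because $\varphi(u_g) = 1$.
\end{proof}

The measure $\nu_n$ may be concentrated on a small part of each orbit, so averaging it over the group would lose the approximation. On a full shift, we can instead paste together many translates of that part.

\begin{lemma}
\label{lem:sampling}
Let $\nu$ be a probability measure on $K^G$ supported in a finite invariant set. There is a finitely supported invariant probability measure $\nu'$ on $K^G$ such that, for every finite $W \subseteq G$, the marginals on $K^W$ satisfy
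\[
 \| \nu'_W - \nu_W \|_1 \leq 2 \sum_{h \in W} \| h_*\nu - \nu \|_1.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a finite invariant set containing the support of $\nu$. First suppose that $\nu$ is the uniform measure on a subset $B \subseteq Z$. Given a linear order on $Z$ and $h \in G$, let $\tau(h) \in Z$ be the least element of $hB$, and define $x \in K^G$ by $x_h = \tau(h)_h$. If the order is translated by $g$, then the least element of $ghB$ becomes $g\tau(h)$, and $(g\tau(h))_{gh} = \tau(h)_h$. So $x$ depends equivariantly on the order. Choose the order uniformly at random, and let $\nu'$ be the law of $x$. Then $\nu'$ is invariant and finitely supported.

The point $\tau(e)$ has law $\nu$, and $x|_W = \tau(e)|_W$ whenever $\tau(h) = \tau(e)$ for all $h \in W$. Moreover, $\tau(h) \neq \tau(e)$ exactly when the least element of $hB \cup B$ lies in $hB \,\triangle\, B$. This has probability
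\[
 \frac{\#(hB \,\triangle\, B)}{\#(hB \cup B)} \leq \frac{\#(hB \,\triangle\, B)}{\# B} = \|h_*\nu - \nu\|_1,
\]
which proves the estimate in this case.

In general, put $B_t = \{z \in Z : \nu(\{z\}) > t\}$ for $t > 0$, and let $\nu_t$ be the uniform measure on $B_t$ when this set is non-empty. Then $\int_0^\infty \# B_t \, dt = 1$,
\[
 \nu = \int_0^\infty \# B_t \cdot \nu_t \, dt \qquad \text{and} \qquad
 \|h_*\nu - \nu\|_1 = \int_0^\infty \#(hB_t \,\triangle\, B_t) \, dt = \int_0^\infty \# B_t \cdot \|h_*\nu_t - \nu_t\|_1 \, dt.
\]
Only finitely many different sets $B_t$ occur, so $\nu' = \int_0^\infty \# B_t \cdot \nu_t' \, dt$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bernoulli}]
(i) $\Rightarrow$ (ii): Let $(\Omega,m,q^G)$ be a model of $K^G$, and let $\eta \in L^2(\Omega,m)$ be a unit vector taking finitely many values. By Theorem~\ref{thm:models}, it is enough to approximate the state $\varphi = \langle \pi_\Omega(\cdot)\eta,\eta\rangle$ by vector states of the representations in (ii). It suffices to do so on finitely many elements $f_i u_{g_i}$, where each $f_i$ depends on finitely many coordinates. We include the unit among these elements, so that the approximating vector can be normalized at the end.

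Choose a finite set $W \subseteq G$ containing $e$, all $g_i$, and all coordinates on which the $f_i$ depend. Regarding $f_i$ as a function on $K^W$, we have
\begin{equation}
\label{e:coefficient}
 \varphi(f_i u_{g_i}) = \int_\Omega f_i(q^W(\omega)) \, \eta(g_i^{-1}\omega) \, \overline{\eta(\omega)} \, dm(\omega).
\end{equation}
We can approximate $q \colon \Omega \to K$ uniformly by Borel maps with finite image in $K_0$. By uniform continuity of $f_i$ and the Cauchy--Schwarz inequality, this changes \eqref{e:coefficient} arbitrarily little. So we may assume that $q$ takes values in a finite set $K_1 \subseteq K_0$.

Let $\Lambda = \eta(\Omega) \cup \{0\}$ and $\Sigma = K_1 \times \Lambda$. Fix $k_1 \in K_1$, and take $(k_1,0)$ as the blank. Let $E = \{\eta \neq 0\}$. Define $c \colon \Omega \to \Sigma$ to be $(q,\eta)$ on the set $W^{-1}E$, which has finite measure, and to be blank elsewhere. Note that the second coordinate of $c$ is $\eta$ everywhere. For $w = (k_h,\zeta_h)_{h \in W} \in \Sigma^W$, put
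\[
 \Phi_i(w) = f_i\big((k_h)_{h \in W}\big) \, \zeta_{g_i} \overline{\zeta_e}.
\]
The integrand in \eqref{e:coefficient} equals $\Phi_i(c^W(\omega))$. Indeed, for $\omega \in E$ all points $h^{-1}\omega$ with $h \in W$ lie in $W^{-1}E$, and for $\omega \notin E$ both expressions vanish. As $\Phi_i$ is zero on the blank pattern, we obtain
\[
 \varphi(f_i u_{g_i}) = \sum_{w \text{ non-blank}} \Phi_i(w) \, m(\{c^W = w\}).
\]
Given $\varepsilon > 0$, take $Y$, $\kappa$ and $d = (q_Y,\zeta_Y) \colon Y \to K_1 \times \Lambda$ from Proposition~\ref{prop:Poisson}. For the finite model $(Y,q_Y^G)$ and the vector $\eta_Y = \sqrt{\kappa} \, \zeta_Y \in \ell^2(Y)$, we have
\[
 \langle \pi_Y(f_i u_{g_i})\eta_Y,\eta_Y\rangle = \kappa \sum_{y \in Y} \Phi_i(d^W(y)) = \sum_{w \text{ non-blank}} \Phi_i(w) \, \kappa \, \#\{d^W = w\}.
\]
This differs from $\varphi(f_i u_{g_i})$ by at most $\varepsilon \sum_w |\Phi_i(w)|$, and $\varepsilon$ was arbitrary.

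(ii) $\Rightarrow$ (iii) holds by definition.

(iii) $\Rightarrow$ (i): Choose two distinct points of $K$ and name them $0$ and $1$. Let $\nu$ be an invariant probability measure on $\{0,1\}^G \subseteq K^G$. Take $\nu_n$ as in Lemma~\ref{lem:almost}, and then $\nu_n'$ as in Lemma~\ref{lem:sampling}. The $\nu_n'$ are finitely supported and invariant, and they converge to $\nu$. Let $\rho \colon K \to \{0,1\}$ be a Borel map which equals $0$ near $0$ and $1$ near $1$, and apply it in every coordinate. The resulting equivariant map $K^G \to \{0,1\}^G$ fixes every point of $\{0,1\}^G$ and is continuous at every such point. By the continuous mapping theorem, the images of the $\nu_n'$ converge to $\nu$. Thus $\nu \in \cP(\{0,1\})$, and Lemma~\ref{lem:binary} applies.
\end{proof}

\section{Wreath products and inverse monoids}

We now draw the consequences of Theorem~\ref{thm:Bernoulli}, beginning with the result announced in the introduction.

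\begin{theorem}
\label{thm:wreath}
Let $G$ be a countably infinite group and $H$ a non-trivial countable group.
\begin{enumerate}
\item[(i)] $C^*(H \wr G)$ is RFD if and only if $H$ is abelian and $G$ has property MD.
\item[(ii)] $H \wr G$ has property FD if and only if $H$ is abelian and residually finite and $G$ has property MD.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $C^*(H \wr G)$ is RFD, then $H$ is abelian. This is known from \cite{SS,Bek24}, and we include the short argument. Let $\pi$ be a finite-dimensional unitary representation of $H \wr G$. By compactness, there are distinct $h_n \in G$ such that $\pi(h_n)$ converges. Then $g_n = h_n^{-1}h_{n+1} \neq e$ and $\pi(g_n) \to 1$. If $a$ and $b$ lie in the copy of $H$ at $e$, then $a$ commutes with $g_n b g_n^{-1}$. In the limit, $\pi(a)$ commutes with $\pi(b)$. Since these representations separate points, $ab = ba$.

Now let $H$ be abelian. Its dual $K = \widehat{H}$ is compact metrizable and has at least two points. The dual of $H^{(G)}$ is $K^G$ with the shift action, so $C^*(H \wr G) \cong C(K^G) \rtimes G$. Hence (i) follows from Theorem~\ref{thm:Bernoulli}.

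(ii) A group with property FD is residually finite and has an RFD C*-algebra. Together with (i), this gives necessity. Conversely, if $H$ is abelian and residually finite, then the characters of finite order separate the points of $H$, so they form a dense subgroup $K_0$ of $K$. Consider a finite model $(Y,q^G)$ with $q \colon Y \to K_0$, and let $n$ be a common multiple of the orders of the characters $q(y)$. In $\pi_Y$, the group $H^{(G)}$ acts by diagonal matrices whose entries are $n$-th roots of unity, and $G$ acts by permutation matrices. So $H \wr G$ has finite image. If $G$ has property MD, these representations form a faithful family by Theorem~\ref{thm:Bernoulli}.
\end{proof}

\begin{remark}
Finitely generated abelian groups are residually finite. So RFD and FD coincide for finitely generated wreath products $H \wr G$ as in the theorem. We do not decide whether $\Z/2 \wr F_2$ itself has property MD. By Theorem~\ref{thm:wreath}, this is the same as asking whether $C^*(\Z/2 \wr (\Z/2 \wr F_2))$ is RFD.
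\end{remark}

A partial representation of $G$ in a unital C*-algebra is a map $g \mapsto v_g$ with $v_e = 1$, $v_{g^{-1}} = v_g^*$ and $v_g v_h v_{h^{-1}} = v_{gh} v_{h^{-1}}$. The universal C*-algebra for such maps is Exel's partial group C*-algebra $C^*_{\rm par}(G)$ \cite{Ex98}. For a set $S$, let $\FIM(S)$ denote the free inverse monoid on $S$, and let $C^*(\FIM(S))$ be its full C*-algebra.

\begin{corollary}
\label{cor:inverse}
If $G$ is countably infinite and has property MD, then $C^*_{\rm par}(G)$ is RFD. For every non-empty countable set $S$, the algebra $C^*(\FIM(S))$ is RFD.
\end{corollary}

\begin{proof}
Let $X = \{0,1\}^G$ and $X_1 = \{x \in X : x_e = 1\}$. By \cite{Ex98}, $C^*_{\rm par}(G)$ is the full crossed product of the partial action obtained by restricting the shift to the clopen set $X_1$. The globalization of this partial action is the shift on the open set $U = GX_1$. The full crossed product of a partial action embeds into that of its globalization (see \cite[Chapter~28]{Ex17}, which builds on \cite{Aba}). Thus $C^*_{\rm par}(G)$ embeds into $C_0(U) \rtimes G$, which is an ideal of $C(X) \rtimes G$. The latter is RFD by Theorem~\ref{thm:Bernoulli}, and so are its subalgebras.

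Let $F$ be the free group on $S$. It has property MD \cite{Bow03,Kec}. The elements $v_s$, $s \in S$, and their adjoints generate an inverse monoid of partial isometries in $C^*_{\rm par}(F)$ \cite{Ex98}. This yields a homomorphism $\alpha \colon C^*(\FIM(S)) \to C^*_{\rm par}(F)$ with $\alpha(s) = v_s$. For $g \in F$, let $\bar{g} \in \FIM(S)$ be given by the reduced word for $g$. By Munn's theorem \cite{Munn}, two words are equal in $\FIM(S)$ if and only if the paths they label from $e$ in the Cayley tree of $F$ cover the same subtree and have the same endpoint. Both $\bar{g} \, \bar{h} \, \overline{h^{-1}}$ and $\overline{gh} \, \overline{h^{-1}}$ cover the subtree spanned by $e$, $g$, $gh$ and end at $g$. So $g \mapsto \bar{g}$ is a partial representation, and it induces a left inverse of $\alpha$. Hence $C^*(\FIM(S))$ embeds into the RFD algebra $C^*_{\rm par}(F)$.
\end{proof}

\section{Subshifts of finite type over free groups}

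Let $F$ be the free group on a non-empty finite set $S$, and let $\Sigma$ be a finite set. A non-empty closed invariant subset $X \subseteq \Sigma^F$ is a subshift of finite type if there is a finite set $W \subseteq F$ such that
\[
 X = \{ x \in \Sigma^F : (gx)|_W \in X|_W \text{ for all } g \in F \},
\]
where $X|_W$ is the set of restrictions to $W$ of points of $X$. We then say that $W$ defines $X$. Every larger finite set defines $X$ as well. We prove that Tomiyama's criterion is valid for these actions.

\begin{theorem}
\label{thm:SFT}
For a subshift of finite type $X$ over $F$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] The representations $\pi_Y$ attached to the finite models of $X$ form a faithful family for $C(X) \rtimes F$.
\item[(ii)] $C(X) \rtimes F$ is RFD.
\item[(iii)] $C(X) \rtimes F$ is stably finite.
\item[(iv)] The periodic points are dense in $X$.
\item[(v)] $X$ carries an invariant probability measure of full support.
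\end{enumerate}
\end{theorem}

Proposition~\ref{prop:Poisson} is not enough here, because a finite model must obey the rules of $X$ at every point. We will work with local weights instead.

Let $W$ be a ball around $e$ in $F$ which defines $X$, and let $W'$ be the ball whose radius is larger by one. Let $\cL$ and $\cL'$ be the finite-dimensional spaces of functions on $X$ which only depend on the coordinates in $W$ and $W'$, respectively. Then $s \cdot f \in \cL'$ for all $f \in \cL$ and $s \in S$.

\begin{definition}
A \emph{$W$-weight} on $X$ is a positive linear functional $\ell$ on $\cL'$ such that $\ell(s \cdot f) = \ell(f)$ for all $f \in \cL$ and $s \in S$.
\end{definition}

The next lemma is essentially the construction of \cite{Bow03}.

\begin{lemma}
\label{lem:weights}
Let $\ell$ be a $W$-weight on $X$. Then $\ell|_{\cL}$ is a limit of functionals $f \mapsto \kappa \sum_{y \in Y} f(p(y))$, where $(Y,p)$ is a finite model of $X$ and $\kappa > 0$.
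\end{lemma}

\begin{proof}
For $a \in X|_W$, let $[a] = \{x \in X : x|_W = a\}$. Put $n_a = \ell(1_{[a]})$ and $n^s_{ab} = \ell(1_{[a] \cap s[b]})$. These numbers are non-negative and satisfy
\[
 \sum_b n^s_{ab} = n_a, \qquad \sum_a n^s_{ab} = n_b, \qquad n^s_{ab} = 0 \ \text{ if } \ [a] \cap s[b] = \emptyset.
\]
The non-negative solutions of this system form a rational polyhedral cone, in which the rational points are dense. So our solution is approximated by solutions $\kappa \cdot (N_a,N^s_{ab})$, with $\kappa > 0$ and non-negative integers $N_a$, $N^s_{ab}$. Let $Y$ be the disjoint union of sets $Y_a$ of size $N_a$. The equations allow us to choose, for each $s \in S$, a permutation of $Y$, again denoted by $s$, such that $\#(Y_a \cap sY_b) = N^s_{ab}$ for all $a$ and $b$. As $F$ is free, this makes $Y$ an $F$-set. By construction,
\begin{equation}
\label{e:compatible}
 Y_a \cap tY_b \neq \emptyset \quad \Longrightarrow \quad [a] \cap t[b] \neq \emptyset
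\end{equation}
for $t \in S$. Translating by $t^{-1}$ shows that the same holds for $t \in S^{-1}$.

Define $q \colon Y \to \Sigma$ by $q(y) = a_e$ for $y \in Y_a$. We claim that $q(h^{-1}y) = a_h$ for all $a$, all $y \in Y_a$ and all $h \in W$. We argue by induction on the length of $h$, the case $h = e$ being the definition. Write $h = th'$ with $t \in S \cup S^{-1}$ and $h'$ shorter than $h$, and let $t^{-1}y \in Y_b$. By \eqref{e:compatible}, there is $x \in [a] \cap t[b]$. Then
\[
 a_h = x_{th'} = (t^{-1}x)_{h'} = b_{h'} = q(h'^{-1}t^{-1}y) = q(h^{-1}y),
\]
which proves the claim. Since $W$ defines $X$, the equivariant map $p = q^F$ takes values in $X$, and $p^{-1}([a]) = Y_a$. The lemma follows, as the functions $1_{[a]}$ span $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SFT}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are standard. For (iv) $\Rightarrow$ (v), take a convex combination, with strictly positive coefficients, of the uniform measures on countably many finite orbits with dense union.

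(iii) $\Rightarrow$ (iv): We use a coboundary argument of the kind found in \cite{Rai}. Suppose that (iv) fails. Then there are a ball $W$ defining $X$ and $a \in X|_W$ such that $[a]$ contains no periodic point. By Lemma~\ref{lem:weights}, every $W$-weight vanishes on $1_{[a]}$. Inside the real part of $\cL'$, consider the cone of all functions
\[
 \sum_{s \in S} (f_s - s \cdot f_s) - f, \qquad f_s \in \cL \text{ real-valued}, \quad 0 \leq f \in \cL'.
\]
It is polyhedral, hence closed, and the real functionals which are non-positive on it are exactly the $W$-weights. By separation, it contains $1_{[a]}$. So $\sum_s (f_s - s \cdot f_s) \geq 1_{[a]}$ for some $f_s$. This is a system of linear inequalities with integer coefficients, so it has a rational solution. After clearing denominators and adding constants, we may assume that the $f_s$ take values in $\Z_{\geq 0}$.

For $f \in C(X,\Z_{\geq 0})$, let $P_f$ be the diagonal projection with entries $1_{\{f \geq 1\}}, 1_{\{f \geq 2\}}, \dotsc$. In matrices over $C(X) \rtimes F$, we have Murray--von Neumann equivalences $P_{f+f'} \sim P_f \oplus P_{f'}$ and $P_{s \cdot f} \sim P_f$. With $f = \sum_s f_s$ and $f' = \sum_s s \cdot f_s$, this gives $P_{f'} \sim P_f \sim P_{f'} \oplus P_{f-f'}$. As $P_{f-f'} \neq 0$, the crossed product is not stably finite.

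(v) $\Rightarrow$ (i): Let $\nu$ be an invariant probability measure of full support. Let $(\Omega,m,p)$ be a model of $X$, and let $\eta \in L^2(\Omega,m)$ be a unit vector with values in a finite set $\Lambda \subseteq \C$ containing $0$. As in the proof of Theorem~\ref{thm:Bernoulli}, it suffices to approximate finitely many numbers $\langle \pi_\Omega(f_i u_{g_i})\eta,\eta\rangle$, with $f_i$ locally constant, by the corresponding numbers for one vector in a finite model.

The product $\tilde{X} = X \times \Lambda^F$ is a subshift of finite type over the alphabet $\Sigma \times \Lambda$. Define locally constant functions on $\tilde{X}$ by $\Phi_i(x,\zeta) = f_i(x) \, \zeta_{g_i} \overline{\zeta_e}$. Choose a ball $W$ which defines $\tilde{X}$ and contains all coordinates on which the $\Phi_i$ depend. For $T > 0$ and a locally constant function $\Phi$ on $\tilde{X}$, put
\[
 \ell(\Phi) = \int_\Omega \Big( \Phi\big(p(\omega),\eta^F(\omega)\big) - \Phi\big(p(\omega),0\big) \Big) \, dm(\omega) + T \int_X \Phi(x,0) \, d\nu(x).
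\]
The first integrand is bounded and vanishes outside a finite union of translates of $\{\eta \neq 0\}$. So $\ell$ is a well-defined linear functional. It is $F$-invariant because $m$ and $\nu$ are.

We claim that $\ell$ restricts to a $W$-weight on $\tilde{X}$ when $T$ is large. Let $C \subseteq \tilde{X}$ be one of the finitely many non-empty cylinder sets given by a pattern on $W'$. If the $\Lambda$-part of this pattern is not identically zero, then $1_C(x,0) = 0$ for all $x$, and $\ell(1_C) \geq 0$. Otherwise, $\{x \in X : (x,0) \in C\}$ is a non-empty open set and has positive $\nu$-measure. The first integral is finite and independent of $T$, so $\ell(1_C) \geq 0$ for large $T$. This proves the claim.

Since $\Phi_i(x,0) = 0$, we have $\ell(\Phi_i) = \langle \pi_\Omega(f_i u_{g_i})\eta,\eta\rangle$. A finite model of $\tilde{X}$ has the form $(Y,(p_Y,\zeta_Y^F))$, where $(Y,p_Y)$ is a finite model of $X$ and $\zeta_Y \colon Y \to \Lambda$. By Lemma~\ref{lem:weights}, the numbers $\ell(\Phi_i)$ are simultaneously approximated by
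\[
 \kappa \sum_{y \in Y} f_i(p_Y(y)) \, \zeta_Y(g_i^{-1}y) \, \overline{\zeta_Y(y)} = \big\langle \pi_Y(f_i u_{g_i}) \sqrt{\kappa}\,\zeta_Y, \sqrt{\kappa}\,\zeta_Y \big\rangle. \qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:modules}
Let $n \geq 2$, and let $M$ be a finitely presented module over $(\Z/n)[F]$. Then $M \rtimes F$ has property FD. In particular, this applies to the permutational wreath product $A^{(F/H)} \rtimes F$, where $A$ is a finite abelian group and $H$ is a finitely generated subgroup of $F$.
\end{corollary}

\begin{proof}
Let $m_1, \dotsc, m_k$ generate $M$. The map $\chi \mapsto (\chi(hm_1), \dotsc, \chi(hm_k))_{h \in F}$ identifies the dual $\widehat{M}$ with a subshift whose symbols are $k$-tuples of $n$-th roots of unity. It is cut out by the translates of finitely many relations, so it is of finite type. Haar measure is invariant and has full support. By Theorem~\ref{thm:SFT}, the finite models give a faithful family for $C(\widehat{M}) \rtimes F \cong C^*(M \rtimes F)$. In each of them, $M \rtimes F$ has finite image, as in the proof of Theorem~\ref{thm:wreath}~(ii).
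\end{proof}

Finally, we show that the finiteness assumptions in Theorem~\ref{thm:SFT} and Corollary~\ref{cor:modules} cannot be dropped.

\begin{example}
\label{ex:notSFT}
Write $Q = \SL_3(\Z)$ as a quotient of a finitely generated free group $F$, and regard $X = \{0,1\}^Q$ as a subshift of $\{0,1\}^F$. Its periodic points are dense because $Q$ is residually finite. Suppose that $C(X) \rtimes F$ is RFD. Apply Lemma~\ref{lem:almost} to the $F$-space $X$, and then Lemmas~\ref{lem:sampling} and \ref{lem:binary} to the group $Q$. It follows that $Q$ has property MD. By Theorem~\ref{thm:wreath}, $C^*(\Z/2 \wr Q)$ and its subalgebra $C^*(Q)$ are RFD, contradicting \cite{Bek99}. Hence $C(X) \rtimes F$ is not RFD. Equivalently, the finitely generated, residually finite, abelian-by-free group $(\Z/2)^{(Q)} \rtimes F$ does not have an RFD C*-algebra.
\end{example}

\end{document}
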